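\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Rating Multiple Agents by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal chooses what labor markets learn about agents who work to build reputations. Yildirim (2026) obtains a closed-form confidential rating, with effort bounds that hold for general priors and coincide under normality, and a spectral characterization of optimal public ratings under normality. I prove both results in full by one short argument. A rating is an orthogonal projection, and the linear relaxation of Bayes plausibility simply admits all orthogonal projections. For each of them, the Pythagorean theorem writes effort as a constant minus a sum of squares. The bounds, the optimal ratings, and uniqueness of the wage can be read from this identity, with no multiplier, semidefinite program, or duality theorem.
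\end{abstract}

\section{Introduction}

An employer who issues a performance rating also sets an incentive, because employees work to influence what the market will conclude about them. When coworkers have correlated talents, each one's output is evidence about all of them. How much of this evidence should the employer pass on?

Yildirim (2026) answers with two main results. The first, his Proposition~2, concerns \textbf{confidential ratings}, each seen by one agent's market. It solves a linear relaxation of the design problem, bounds optimal effort on both sides for general priors, and shows that the relaxation is exact under normality. The second, his Proposition~7, concerns \textbf{public ratings}, seen by all markets. Under normality, it identifies optimal effort, an optimal rating, and the unique optimal wage vector from the spectrum of one matrix. He proves the first result with a Lagrangian and the second with a semidefinite program.

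This paper gives a simpler proof, common to both. A rating acts on random variables by conditional expectation, which is an orthogonal projection. I treat this projection as the principal's instrument. Effort is then a weighted sum of squared lengths, and it equals a constant minus two losses: one for concealing what should be revealed and one for revealing what should be concealed.

Two observations make this identity sufficient. First, it holds for every orthogonal projection, and the relaxed constraint says exactly that the wage is some orthogonal projection of the full-disclosure wage. Thus the relaxed problem needs no separate solution. Second, the losses are squared distances between random variables. When they vanish they identify the wage itself, so there is no need to find an optimal covariance matrix and recover the wage from it.

\textbf{Related literature.} The model, and the statements of Propositions~\ref{prop:conf} and~\ref{prop:pub} and Corollary~\ref{cor:team} below, are Yildirim's. The model builds on Holmstr\"om (1999), the first-order condition of Dewatripont et al.\ (1999), and the rating design of H\"orner and Lambert (2021).

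Mathematically, these are persuasion problems with an objective quadratic in posterior means. Tamura (2012, 2018) bounds the value of such problems by a semidefinite program and attains the bound for Gaussian states by disclosing the positive eigenspace. Massicot and Langbort (2022) describe all solutions of that program, including the one of least rank. For nonsingular quadratic forms, Malamud and Schrimpf (2021) and Kramkov and S\^{\i}rbu (2022) prove uniqueness of the optimal policy within general theories based on optimal transport.

I borrow two ideas directly. Kaz{\i}kl{\i} et al.\ (2022) use Tamura's coordinates to write a Gaussian sender's objective as a signed sum of mean squared errors, so that she wants to convey some coordinates and hide the others. Theirs is the closest argument to mine. Dworczak and Kolotilin (2024) interpret the product objective of Rayo and Segal (2010) as a wish to disclose a sum and conceal a difference, and I use that decomposition for confidential ratings. What I add is the use of the two observations above to obtain Yildirim's complete statements.

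Section~\ref{sec:model} sets up the model. Sections~\ref{sec:conf} and~\ref{sec:pub} treat the two regimes, Section~\ref{sec:ext} drops normality from the public one, Section~\ref{sec:disc} compares proofs, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs, which invoke none of the results just cited.

\section{Baseline model: ratings as projections}
\label{sec:model}

There are $n$ agents. Agent $i$ privately chooses effort $a_i$ at cost $a_i^2/(2\gamma_i)$, where $\gamma_i>0$, and the output vector is
\[
Y=X+a,\qquad X\equiv\eta+\varepsilon .
\]
Talent $\eta$ and noise $\varepsilon$ are independent and centered, with positive definite covariance matrices $\Sigma_\eta$ and $\Sigma_\varepsilon$. The vector $X$ has a positive $C^1$ density $f_X$. The full-disclosure wages and the effort scores are
\[
w^f\equiv\E[\eta\mid X],\qquad s\equiv-\nabla\ln f_X(X).
\]
Each score has finite variance, as Yildirim's formulas require. No log-concavity or monotonicity assumption is needed for the propositions.\footnote{The score $s_i$ is centered because $f_X$ and $\partial_if_X$ are integrable, and it is nonzero because a density cannot be constant in $x_i$. The wage $w_i^f$ is centered, and it is nonzero because $\E[w_i^fX_i]=\Var(\eta_i)>0$.} Write $\ip{g}{h}\equiv\E[gh]$ and $\|g\|^2\equiv\E[g^2]$. Random variables that agree almost surely are identified.

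The principal commits to ratings, which are arbitrary finite-variance statistics of output, possibly vector-valued. Markets correctly conjecture $a$, so a rating can be written as a function $r$ of $X=Y-a$. A market that sees $r$ pays agent $i$ his expected talent,
\[
w_i=\E[\eta_i\mid r]=P_rw_i^f,\qquad P_r\equiv\E[\,\cdot\mid r].
\]
The wages that arise in this way are exactly the Bayes-plausible ones, those with $\E[w_i^f\mid w_i]=w_i$. Necessity is the tower property, and a Bayes-plausible wage, used as a rating, induces itself. The same holds for wage vectors.

If agent $i$ secretly raises effort by $\delta$, his expected wage is $\int w_i(x)f_X(x-\delta e_i)\,dx$. Equating its derivative at zero to marginal cost gives $a_i=\gamma_i\ip{w_i}{s_i}$. As in Yildirim's programs, the effort induced by a rating means the effort given by this first-order condition.\footnote{This formulation presumes interior equilibria and differentiation under the integral, and it imposes no sign constraint on effort. Under normality, differentiation is valid for every square-integrable wage, since the likelihood ratio $\exp(\delta s_i-\delta^2\|s_i\|^2/2)$ is differentiable in $L^2$. The optimal Gaussian wages are linear, so for them the first-order condition is also sufficient.} Its right side does not involve $a$, so any $r(X)$ is implemented by computing $a$ and announcing $r(Y-a)$.

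The operator $P_r$ is an orthogonal projection on $L^2$. For \emph{any} orthogonal projection $P$, whether or not it comes from a rating, define
\begin{equation}
a_i(P)\equiv\gamma_i\ip{Pw_i^f}{s_i}. \label{eq:effort}
\end{equation}
Projections act on vectors componentwise. The proofs use their symmetry and the Pythagorean theorem:
\begin{equation}
\ip{Pg}{h}=\ip{Pg}{Ph}=\ip{g}{Ph},\qquad \|Pg\|^2=\|g\|^2-\|g-Pg\|^2. \label{eq:proj}
\end{equation}

\noindent\textbf{Gaussian environment.} If $(\eta,\varepsilon)$ is jointly normal and $\Sigma_X\equiv\Sigma_\eta+\Sigma_\varepsilon$, the normal density and regression formulas give
\begin{equation}
s=\Sigma_X^{-1}X,\qquad w^f=\Sigma_\eta\Sigma_X^{-1}X=\Sigma_\eta s. \label{eq:gauss}
\end{equation}

\section{Confidential ratings}
\label{sec:conf}

Under confidentiality the principal chooses a separate rating for each agent. Let $a_i^*\equiv\sup_r a_i(P_r)$ be agent $i$'s optimal effort and $a_i^f\equiv a_i(P_X)$ his effort under full disclosure. The linear relaxation of the problem is
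\begin{equation}
\max_{w_i\in L^2(X)}\ \E[w_is_i]\quad\text{s.t.}\quad\E[(w_i^f-w_i)w_i]=0. \tag{R}
\end{equation}

\begin{proposition}\label{prop:conf}
\textup{(Confidential design; Yildirim 2026, Proposition 2)} The unique solution of \textup{(R)} is
\[
u_i\equiv\tfrac12\bigl(w_i^f+\kappa_is_i\bigr),\qquad \kappa_i\equiv\|w_i^f\|/\|s_i\|,
\]
and the associated effort is $a_i^{\lin}=\frac{\gamma_i}{2}\bigl(\ip{w_i^f}{s_i}+\|w_i^f\|\,\|s_i\|\bigr)$. Set
\[
\widehat w_i\equiv\E[w_i^f\mid u_i],\qquad \widehat a_i\equiv a_i^{\lin}-\frac{\gamma_i}{\kappa_i}\Var(u_i-\widehat w_i).
\]
\begin{enumerate}
\item[(i)] The rating $u_i$ induces effort $\widehat a_i$, and $a_i^f\le\widehat a_i\le a_i^*\le a_i^{\lin}$.
\item[(ii)] In the Gaussian environment, $a_i^*=a_i^{\lin}$, and $u_i$ is the unique optimal wage.
\end{enumerate}
\end{proposition}

With $v_i\equiv\frac12(w_i^f-\kappa_is_i)$, the identity behind the proposition is
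\begin{equation}
a_i(P)=a_i^{\lin}-\frac{\gamma_i}{\kappa_i}\Bigl(\|u_i-Pu_i\|^2+\|Pv_i\|^2\Bigr). \label{eq:confloss}
\end{equation}
The principal wants to reveal $u_i$ and conceal $v_i$, and $\kappa_i$ is the weight that makes the two uncorrelated. Suppose a market sees $u_i$. If it can only run a linear regression, it infers nothing about $v_i$, and effort is $a_i^{\lin}$. If it is Bayesian, it may infer part of $v_i$, and effort is $\widehat a_i$. If it also sees all outputs, it learns all of $v_i$, and effort is $a_i^f$.

Yildirim's classification of ratings as team-based or relative-performance follows from one more difference of squares. Let $\sigma_i^2\equiv\Var(\eta_i)$ and $\nu_i^2\equiv\Var(\varepsilon_i)$. The hypothesis on $\Sigma_X^{-1}$ below is implied by his standing assumptions.

\begin{corollary}\label{cor:team}
\textup{(Peer weights; Yildirim 2026, Proposition 3)} In the Gaussian environment, let $\Sigma_X^{-1}$ have negative off-diagonal entries. For $j\ne i$, the coefficient of $X_j$ in $u_i$ has the sign of
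\begin{enumerate}
\item[(i)] $1-\sigma_i^2/\nu_i^2$, if $\Sigma_\varepsilon$ is diagonal;
\item[(ii)] $\frac{\rho}{2}(1-\sigma^2/\nu^2)-\tau$, if all agents have variances $\sigma^2$ and $\nu^2$, and all pairs have talent correlation $\rho$ and noise correlation $\tau$, with $0\le\tau<\rho<1$.
\end{enumerate}
\end{corollary}

\section{Public ratings}
\label{sec:pub}

When all markets see the same rating $r$, the principal maximizes total effort $\mathcal E(P_r)$, where $\mathcal E(P)\equiv\sum_ia_i(P)$. Let $\mathcal E^p$ denote the supremum. Yildirim breaks ties by an infinitesimal cost for each disclosed direction. Accordingly, call a rating \emph{optimal} if it maximizes total effort and, among the maximizers, its wages $w_1,\dots,w_n$ span a space of least dimension.\footnote{The proof shows that $w-w^p$ is uncorrelated with $w^p$ for every maximizer, so that $\Var(w)=\Var(w^p)+\Var(w-w^p)$. Any tie-breaking cost strictly increasing in $\Var(w)$ therefore selects the same wage vector $w^p$.}

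Consider the Gaussian environment. By \eqref{eq:gauss}, $\Sigma_f\equiv\Var(w^f)$ is positive definite. With $\Gamma\equiv\diag(\gamma_1,\dots,\gamma_n)$, put
\[
B\equiv\tfrac12\bigl(\Gamma\Sigma_\eta^{-1}+\Sigma_\eta^{-1}\Gamma\bigr),\qquad M\equiv\Sigma_f^{1/2}B\Sigma_f^{1/2}=Q\Lambda Q^\top,
\]
where $Q$ is orthogonal and $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. Let $J_+\equiv\{\ell:\lambda_\ell>0\}$, let $Q_+$ collect the corresponding columns of $Q$, and define the coordinates
\[
z\equiv Q^\top\Sigma_f^{-1/2}w^f\sim N(0,I_n).
\]

\begin{proposition}\label{prop:pub}
\textup{(Public design; Yildirim 2026, Proposition 7)} In the Gaussian environment:
\begin{enumerate}
\item[(i)] $\mathcal E^p=\sum_{\ell\in J_+}\lambda_\ell$.
\item[(ii)] Every optimal rating $r$ has $\E[z_\ell\mid r]=z_\ell$ for $\ell\in J_+$ and $\E[z_\ell\mid r]=0$ otherwise. One optimal rating, with induced effort profile $a^p$, is
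\[
r^p\equiv(z_\ell)_{\ell\in J_+}=Q_+^\top\Sigma_f^{-1/2}w^f(Y-a^p)\sim N(0,I_{|J_+|}).
\]
\item[(iii)] Every optimal rating induces the wage vector $w^p\equiv\Sigma_f^{1/2}Q_+r^p$.
\end{enumerate}
\end{proposition}

The counterpart of \eqref{eq:confloss} is
\begin{equation}
\mathcal E(P)=\sum_{\ell\in J_+}\lambda_\ell-\sum_{\ell\in J_+}\lambda_\ell\|z_\ell-Pz_\ell\|^2-\sum_{\ell\notin J_+}|\lambda_\ell|\,\|Pz_\ell\|^2. \label{eq:publoss}
\end{equation}
The coordinates in $J_+$ play the role of $u_i$, and the others that of $v_i$. Because they are independent, both losses can be zero at once. Zero loss determines $Pz_\ell$ whenever $\lambda_\ell\ne0$, so tie-breaking matters only if $M$ is singular.

\section{Extension: public ratings without normality}
\label{sec:ext}

For general priors, Yildirim (2026, Proposition 6) considers the relaxation
\begin{equation}
\max_{w\in(L^2(X))^n}\ \E[w^\top\Gamma s]\quad\text{s.t.}\quad\E[(w^f-w)w^\top]=0. \tag{R$'$}
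\end{equation}
He represents its regular Lagrangian solutions through a multiplier matrix that satisfies a Riccati equation. The projection argument gives an explicit solution.

Take an orthonormal basis $z=(z_1,\dots,z_m)^\top$ of the span of the $2n$ variables $w_i^f$ and $s_i$, and write $w^f=Fz$ and $s=Sz$. After a rotation of the basis, the symmetric part of $F^\top\Gamma S$ is $\diag(\lambda_1,\dots,\lambda_m)$. Define $J_+$ as before, and let $z_+$ and $F_+$ collect the corresponding coordinates and columns.

\begin{proposition}\label{prop:gen}
\textup{(Public bounds)} The vector $F_+z_+$ solves \textup{(R$'$)}, with value $\mathcal E^{\lin}\equiv\sum_{\ell\in J_+}\lambda_\ell$. It is the only solution if no $\lambda_\ell$ is zero. The rating $z_+$ induces total effort
\[
\widehat{\mathcal E}=\mathcal E^{\lin}-\sum_{\ell\notin J_+}|\lambda_\ell|\Var\bigl(\E[z_\ell\mid z_+]\bigr),
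\]
and $\sum_ia_i^f\le\widehat{\mathcal E}\le\mathcal E^p\le\mathcal E^{\lin}$.
\end{proposition}

The last inequality is Tamura's bound for the state $z$. The others show that the guarantee in Proposition~\ref{prop:conf}(i) has a public analogue.

\section{Discussion: comparison with earlier proofs}
\label{sec:disc}

For confidential ratings, Yildirim maximizes a Lagrangian pointwise, solves for the multiplier, and selects its sign. He then combines the first-order condition with two copies of the constraint to reach a gap formula equivalent to \eqref{eq:confloss}, verifies that $\widehat w_i$ is Bayes plausible, and decomposes a variance to compare it with full disclosure. Here \eqref{eq:confloss} comes first, as a one-line difference of squares, and each assertion follows by substituting a projection into it.

For public ratings, he characterizes the feasible covariance matrices and solves a semidefinite program over them. He shows by a positive-semidefiniteness argument that the selected matrix is unique, and he passes from that matrix to the wage by a further covariance calculation. None of these steps is needed here.

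The bare optimality of $r^p$ is essentially the coordinate argument of Kaz{\i}kl{\i} et al.\ (2022), and I claim no simplification of that step. The gain lies in the rest of the characterization. The other proofs of uniqueness that I know rest on Bregman projections (Malamud and Schrimpf 2021) or on duality with Fitzpatrick functions (Kramkov and S\^{\i}rbu 2022). Those theories reach far beyond the present problem, but their uniqueness results for it assume a nonsingular form. In \eqref{eq:publoss}, uniqueness for nonsingular forms is the case of equality, and the singular case takes one more inner product.

\section{Conclusion}
\label{sec:concl}

In both regimes the principal wants to reveal certain variables and conceal others that are uncorrelated with them. An orthogonal projection can always do both, which solves the relaxed problems. Under normality a rating can do both as well, because the two groups are independent. For other priors, the shortfall of the proposed rating is exactly the weighted variance of what the market infers about the second group from the first.

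\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Drop the index $i$. By definition, $w^f=u+v$ and $\kappa s=u-v$, while $4\ip{u}{v}=\|w^f\|^2-\kappa^2\|s\|^2=0$. In particular, $a^{\lin}=\gamma\ip{u}{s}=(\gamma/\kappa)\|u\|^2$. For any orthogonal projection $P$, \eqref{eq:proj} gives
\[
\kappa\ip{Pw^f}{s}=\ip{Pu+Pv}{Pu-Pv}=\|u\|^2-\|u-Pu\|^2-\|Pv\|^2,
\]
which is \eqref{eq:confloss}. Hence
\begin{equation}
a(P)\le a^{\lin},\quad\text{and equality forces } Pw^f=Pu+Pv=u. \tag{A-1}\label{eq:A1}
\end{equation}

If $w$ is feasible in (R), then $w^f-w\perp w$, so $w=Pw^f$ for the projection $P$ onto the span of $w$. Moreover, $u$ is feasible because $w^f-u=v\perp u$. By \eqref{eq:A1}, $u$ is the unique solution.

For part (i), the rating $u$ has $P_uu=u$ and $P_uv=\widehat w-u$, which is centered. Thus \eqref{eq:confloss} gives $a(P_u)=\widehat a$. Full disclosure replaces the loss $\|P_uv\|^2$ by $\|v\|^2\ge\|P_uv\|^2$, so $a^f\le\widehat a$. Finally, $\widehat a\le a^*$ by definition, and $a^*\le a^{\lin}$ by \eqref{eq:A1}.

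For part (ii), $u$ and $v$ are jointly normal by \eqref{eq:gauss} and uncorrelated, hence independent. Therefore $P_uv=0$ and $a(P_u)=a^{\lin}$. By \eqref{eq:A1}, every optimal rating induces the wage $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:team}]
Let $\alpha=1$ in case (i) and $\alpha=\sigma^2\rho/(\sigma^2\rho+\nu^2\tau)$ in case (ii). Then $\alpha\Sigma_X-\Sigma_\eta$ is diagonal, and its $i$th entry is, respectively,
\[
b=\nu_i^2>0\qquad\text{or}\qquad b=\frac{\sigma^2\nu^2(\rho-\tau)}{\sigma^2\rho+\nu^2\tau}>0.
\]
By \eqref{eq:gauss}, $w_i^f+bs_i=\alpha X_i$, so $2u_i=\alpha X_i+(\kappa_i-b)s_i$. The coefficient of $X_j$ in $s_i$ is negative, so its coefficient in $u_i$ has the sign of $b-\kappa_i$. Since $\ip{s_i}{X_i}=1$ and $\ip{w_i^f}{X_i}=\sigma_i^2$,
\[
(b^2-\kappa_i^2)\|s_i\|^2=\ip{bs_i-w_i^f}{bs_i+w_i^f}=\alpha(b-\sigma_i^2).
\]
The sign is thus that of $b-\sigma_i^2$. Substituting the two values of $b$ gives (i) and (ii).
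\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pub}]
For any orthogonal projection $P$, let $w\equiv Pw^f=\Sigma_f^{1/2}Q\,Pz$. By \eqref{eq:gauss}, $Ps=\Sigma_\eta^{-1}w$, so \eqref{eq:effort} and \eqref{eq:proj} give
\[
\mathcal E(P)=\E[w^\top\Gamma Ps]=\E[w^\top Bw]=\sum_\ell\lambda_\ell\|Pz_\ell\|^2.
\]
Writing $\|Pz_\ell\|^2=1-\|z_\ell-Pz_\ell\|^2$ for $\ell\in J_+$ yields \eqref{eq:publoss}. The $z_\ell$ are independent and centered, so conditioning on $r^p$ fixes those in $J_+$ and sends the rest to zero. Thus $r^p$ has zero loss and induces $w^p$, which proves (i).

Now let $P$ come from any rating that maximizes total effort. By \eqref{eq:publoss}, $Pz_k=z_k$ for $k\in J_+$. Each remaining $Pz_\ell$ is orthogonal to these variables, since
\[
\ip{Pz_\ell}{z_k}=\ip{z_\ell}{Pz_k}=\ip{z_\ell}{z_k}=0\qquad(\ell\notin J_+,\ k\in J_+).
\]
The wages span the same space as $Pz_1,\dots,Pz_n$. Its dimension is therefore at least $|J_+|$, with equality exactly when $Pz_\ell=0$ for all $\ell\notin J_+$, that is, when $w=w^p$. Since $r^p$ attains equality, (ii) and (iii) follow.
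\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
By \eqref{eq:proj}, $\mathcal E(P)=\E[(Pz)^\top F^\top\Gamma S\,Pz]=\sum_\ell\lambda_\ell\|Pz_\ell\|^2$, so \eqref{eq:publoss} holds again. If $w$ is feasible in (R$'$), then $w=Pw^f$ for the projection onto the span of $w_1,\dots,w_n$, and its value is $\mathcal E(P)\le\mathcal E^{\lin}$. The projection onto the span of the components of $z_+$ has zero loss and gives $F_+z_+$, which is feasible because the $z_\ell$ are orthogonal. If no $\lambda_\ell$ is zero, zero loss determines $Pz$ and hence $w=FPz$.

Conditioning on $z_+$ eliminates the first loss in \eqref{eq:publoss} and gives $\widehat{\mathcal E}$. Full disclosure also eliminates the first loss, but sets each $\|Pz_\ell\|^2$ in the second to its largest possible value, one. Hence $\sum_ia_i^f\le\widehat{\mathcal E}$. The last two inequalities follow from the definition of $\mathcal E^p$ and from \eqref{eq:publoss}.
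\end{proof}

\end{document}
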